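\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\def\k{\Bbbk}
\def\w{\omega}
\def\A{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\BZ{\mathbb{Z}}
\def\BQ{\mathbb{Q}}
\def\BC{\mathbb{C}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\fg{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\SL}{\operatorname{SL}_2(\BZ)}
\newcommand{\mtx}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\FSexp}{FSexp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
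\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Torus Knots and the Congruence Subgroup Theorem]{Torus Knots and the Congruence Subgroup Theorem for Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the congruence subgroup theorem of Ng and Schauenburg. By the symmetry of a torus knot together with its two axes, the $\SL$-conjugates of a fusion matrix have traces of rotations as their entries. Galois conjugation then shows that the principal congruence subgroup of level $\ord T$ centralizes the fusion matrices and their diagonalizations, and therefore acts by scalars. The argument stays inside the given modular category and needs no indicator theory, no topological field theory and no structure theory of congruence subgroups. For the center of a spherical fusion category, an invariant vector shows that the scalars are trivial.
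\end{abstract}
\maketitle

\section*{Introduction}

The $S$ and $T$-matrices of a modular category define a projective representation of $\SL$. The question whether its kernel is a congruence subgroup comes from rational conformal field theory (cf.\ \cite{Eh}), where it was studied by Coste and Gannon \cite{CG}, Bantay \cite{Ba} and Xu \cite{Xu}. Sommerh\"auser and Zhu \cite{SZ} settled it for factorizable semisimple Hopf algebras, and Ng and Schauenburg \cite[Theorems 6.7 and 6.8]{NS10} in general. Their theorem has two parts. For a modular category $\A$, the kernel of the projective representation is a congruence subgroup of level $\FSexp(\A)$, the Frobenius-Schur exponent. For the center of a spherical fusion category $\CC$, the kernel of the canonical linear representation is a congruence subgroup of level $\FSexp(\CC)$. Dong, Lin and Ng \cite{DLN} later deduced from the first part that all linear liftings have congruence kernels.

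The proof in \cite{NS10} has four stages. It develops generalized Frobenius-Schur indicators for spherical categories, and proves that they are $\SL$-equivariant. It combines Galois conjugation with a description of the orbits of $\Gamma(N)$ on $\BZ^2$ \cite[Theorem 1.3]{SZ} to show that the indicators are $\Gamma(N)$-invariant. It recovers the representation of a center from the indicators, using the center of that center. Finally, it descends from $Z(\A)$ to $\A$. The equivariance has since been explained topologically, by Farnsteiner and Schweigert \cite{FS} through Turaev-Viro invariants of manifolds with free boundary, and by Liu, Ming, Wang and Wu \cite{LMWW}, who derive it from their partition function for decorated $3$-alterfolds. These works concern the first stage. We know of no shorter treatment of the others.

In this paper we prove both parts of the theorem, with the exact level and over any algebraically closed field of characteristic zero (Theorems \ref{t:proj} and \ref{t:center}). The main point is to work in $\A$ itself and let $\SL$ act on matrices by conjugation. If $D_a$ is a diagonalized fusion matrix, its conjugate by $\fg\in\SL$ depends only on the first column $(l,m)$ of $\fg$; call it $Q_a(l,m)$. Exchanging the coordinates of $\BC^2$ carries the $(l,m)$ torus knot to the $(m,l)$ torus knot. This fact and Euclid's algorithm show that the entries of $Q_a(l,m)$ are traces of $l$-th powers of rotations. By Galois conjugation, either argument of $Q_a$ may then be changed modulo $N=\ord T$, provided the other is non-zero and the two remain coprime. For $\fg\in\Gamma(N)$ we get
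$$
Q_a(l,m)=Q_a(l,N)=Q_a(1,N)=Q_a(1,0)=D_a,
$$
and it follows at once that $\fg$ acts by a scalar. This line replaces the orbit theorem, no center is needed for the projective statement, and the only topological input is the isotopy invariance of link invariants.

Several ingredients are due to others. The idea of applying Galois automorphisms to traces of rotations in this problem comes from \cite{SZ} and \cite[Lemma 6.4]{NS10}. Up to conventions, our traces are the generalized indicators of $\A$, so Proposition \ref{p:trace} is a form of the equivariance theorem \cite[Theorem 5.4]{NS10} for modular categories. The linked tori of \cite{LMWW} are the closest antecedent of the link we use. Computing torus knot invariants from rotations goes back to Rosso and Jones \cite{RJ}, and operators attached to curves on a torus appear in \cite{LLR}. The invariant vector of Lemma \ref{l:vector} is also known (cf.\ \cite{KR}). What we offer is the shorter route through these ideas. None of the results of the papers named in this paragraph is assumed.

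The paper is organized as follows. Section \ref{s:prelim} lists the standard facts that we use. Section \ref{s:rot} introduces the traces of rotations and proves two identities for them. Section \ref{s:conj} identifies them with conjugates of fusion matrices and applies Galois theory. The two congruence subgroup theorems are proved in Section \ref{s:cong}, and Section \ref{s:finite} recovers their consequences for linear liftings.

\section{Preliminaries}\label{s:prelim}

This section fixes notation and states the results quoted from the literature. The field $\k$ is algebraically closed of characteristic zero, and $\BQ_n\subset\k$ is the $n$-th cyclotomic field. Monoidal categories are taken to be strict, with unit object $I$. We write $\ptr$ for the pivotal trace and $\Tr$ for the trace of a linear operator.

\subsection{The modular group}
The group $\SL$ is generated by
$$
\fs=\mtx{0&-1\\1&0}\quad\text{and}\quad \ft=\mtx{1&1\\0&1},
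\qquad\text{and also by $\ft$ and}\quad
\fu=\fs\ft\inv\fs\inv=\fs\inv\ft\inv\fs=\mtx{1&0\\1&1}.
$$
It acts transitively on the column vectors with coprime entries, which we write as pairs $(l,m)$. Thus
$$
\fs(l,m)=(-m,l),\qquad \ft(l,m)=(l+m,m),\qquad \fu(l,m)=(l,l+m),
$$
and the stabilizer of $(1,0)$ is generated by $\ft$. Let $\Gamma(n)$ be the kernel of reduction modulo $n$. A subgroup is a \emph{congruence subgroup of level $N$} if $N$ is the least positive integer $n$ for which it contains $\Gamma(n)$.

\subsection{Modular categories}
Let $\A$ be a modular category over $\k$ with braiding $c$ and twist $\theta$. Let $U_i$, $i\in\Pi$, represent its simple objects, with $U_0=I$ and $U_{\ol i}\cong U_i^\vee$. Their dimensions satisfy $d_i=d_{\ol i}\ne0$, and $\theta_{U_i}=\w_i\id$ with $\w_0=1$. Put
$$
H_{ij}=\ptr(c_{U_j,U_i}\circ c_{U_i,U_j}),\qquad S_{ij}=H_{\ol i j},\qquad T_{ij}=\delta_{ij}\w_i,\qquad C_{ij}=\delta_{\ol i j}.
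$$
The following facts can be found in \cite[Section 3.1]{BK}. The matrix $H=CS=SC$ is symmetric, $H_{0j}=S_{0j}=d_j$, and
\begin{equation}\label{eq:rel}
S^2=(\dim\A)\,C,\qquad (ST)^3=p^+S^2,
\end{equation}
where $\dim\A=\sum_i d_i^2$ and $p^+=\sum_i\w_id_i^2$ are non-zero. In particular, $H=(\dim\A)S\inv$. The assignment $\fs\mapsto S$, $\ft\mapsto T$ defines the \emph{projective modular representation}
$$
\ol\rho_\A\colon\SL\to\operatorname{PGL}(\Pi,\k).
$$
The matrix $T$ has finite order by Vafa's theorem. Throughout the paper,
$$
N=\ord T.
$$
For $a\in\Pi$, define the fusion matrix $N_a$ and the diagonal matrix $D_a$ by
$$
(N_a)_{kj}=\dim\A(U_k,U_a\ot U_j),\qquad (D_a)_{jj}=H_{aj}/d_j .
$$
For each $j$, the map $[U_a]\mapsto H_{aj}/d_j$ is a character of the Grothendieck ring. In matrix form this reads $HN_a=D_aH$, or
\begin{equation}\label{eq:verlinde}
N_a=SD_aS\inv .
\end{equation}

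\subsection{Link invariants}
We use the Reshetikhin-Turaev functor of a ribbon category \cite[Section I.2]{Tu}. It takes a framed braid, with strands colored by objects of $\A$, to a morphism. Positive crossings go to $c$ and positive twists to $\theta$. A rigid positive full turn of framed strands colored by $X_1,\dots,X_r$ goes to $\theta_{X_1\ot\cdots\ot X_r}$. To a colored oriented framed link in the $3$-sphere the functor assigns a scalar, which is invariant under isotopy. For the closure of a framed braid, this scalar is the pivotal trace of the associated morphism.

Suppose a framed braid gives $f\in\A(P,P)$. Add to its closure the braid axis, with framing zero and color $U_i$, oriented so that it links the strands positively. The invariant of the resulting link is
\begin{equation}\label{eq:axis}
\ptr\bigl((f\ot\id_{U_i})\circ c_{U_i,P}\circ c_{P,U_i}\bigr)=\sum_{k\in\Pi}H_{ik}\,\Tr\bigl(f\mid\A(U_k,P)\bigr),
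\end{equation}
where $f$ acts on $\A(U_k,P)$ by composition. The equality follows from the decomposition $P\cong\bigoplus_k\A(U_k,P)\ot U_k$ and the naturality of $c$.

\subsection{Centers and exponents}
Let $\CC$ be a spherical fusion category over $\k$. By \cite{Mu}, its center $\A=Z(\CC)$ is modular, with $\dim\A=(\dim\CC)^2$ and $p^+=\dim\CC$. Hence
$$
\fs\mapsto s:=S/\dim\CC,\qquad \ft\mapsto T
$$
defines a linear representation $\rho_{Z(\CC)}$, the \emph{canonical modular representation}. The forgetful functor $F\colon Z(\CC)\to\CC$ has a right adjoint $K$, and $FK(I)\cong\bigoplus_X X\ot X^\vee$, where $X$ runs over the simple objects of $\CC$ \cite[Proposition 5.4]{ENO}. By adjunction, the multiplicity of $U_i$ in $K(I)$ is $b_i:=\dim\CC(FU_i,I)$. Taking dimensions gives
\begin{equation}\label{eq:dimK}
\sum_{i\in\Pi}b_id_i=\dim\CC .
\end{equation}

Finally, $\FSexp(\A)$ is the order of the $T$-matrix of $\A$, and $\FSexp(\CC)$ is the order of the $T$-matrix of $Z(\CC)$ \cite[Theorems 7.7 and 5.5]{NS07}. These results are stated there over $\BC$. They hold over $\k$ because the categories are defined over a countable algebraically closed subfield, which embeds in $\BC$. We use them only to give the level $N$ its customary name.

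\section{Rotations and torus knots}\label{s:rot}

In this section we attach matrices $R_a(l,m)$ to each $a\in\Pi$, and determine how they change under $(l,m)\mapsto(l+m,m)$ and $(l,m)\mapsto(m,l)$. We write $V=U_a$.

Let $m\ge1$. In the disc $\Delta=\{w\in\BC: |w|<\sqrt2\}$, mark the $m$-th roots of unity, each framed by its outward radial vector, and mark the point $0$, framed by the vector $1$. Let $\beta_m$ be the positive framed braid obtained by turning the roots of unity and their vectors through the angle $2\pi/m$, while $0$ and its vector stay at rest. Fix a way of moving the framed points into a row, with $0$ last. Coloring the outer strands by $V$ and the central strand by $U_j$, we obtain from $\beta_m$ an automorphism $E$ of $V^{\ot m}\ot U_j$. A different choice replaces $E$ by a conjugate. For a suitable choice,
$$
E=(\id_{V^{\ot(m-1)}}\ot c_{U_j,V})\circ c_{V,\,V^{\ot(m-1)}\ot U_j}\circ(\theta_V\ot\id),
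$$
but the proofs use only the geometric description.

\begin{defn}
For $l\in\BZ$ and $m\ge1$, let $R_a(l,m)$ be the matrix with entries
$$
R_a(l,m)_{kj}=\Tr\bigl(E^l\mid\A(U_k,V^{\ot m}\ot U_j)\bigr).
$$
In particular, $R_a(0,1)=N_a$.
\end{defn}

\begin{lem}\label{l:twist}
On $\A(U_k,V^{\ot m}\ot U_j)$, the operator $E^m$ is the scalar $\w_k/\w_j$. Consequently $E^{mN}=\id$, and
$$
R_a(l+m,m)=T\,R_a(l,m)\,T\inv .
$$
\end{lem}
\begin{proof}
The braid $\beta_m^m$ is a rigid full turn of the disc, except that the vector at $0$ does not turn. Therefore $E^m=\theta_{V^{\ot m}\ot U_j}\circ(\id\ot\theta_{U_j}\inv)$, and the claim follows from the naturality of $\theta$.
\end{proof}

\begin{lem}\label{l:swap}
For coprime integers $l,m\ge1$,
$$
H\,R_a(l,m)=R_a(m,l)\tp H .
$$
\end{lem}
\begin{proof}
In the sphere $\Sigma=\{(z,w)\in\BC^2:|z|^2+|w|^2=2\}$, consider the link $L_{l,m}$ formed by the three oriented curves
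$$
O_1\colon t\mapsto(\sqrt2e^{it},0),\qquad O_2\colon t\mapsto(0,\sqrt2e^{it}),\qquad \kappa_{l,m}\colon t\mapsto(e^{imt},e^{ilt}).
$$
Orient $\Sigma$ so that $O_1$ and $O_2$ have linking number $+1$. Frame $O_1$ and $O_2$ by the constant vectors $(0,1)$ and $(1,0)$, which are their zero framings. Frame $\kappa_{l,m}$ by the vector $(-z,w)$, which is normal to the torus $|z|=|w|$. Color $\kappa_{l,m}$ by $V$, $O_1$ by $U_j$ and $O_2$ by $U_i$.

The coordinates $(\arg z,w)$ identify $\Sigma\setminus O_2$ with $S^1\times\Delta$. In the disc $\arg z=\varphi$, the curve $O_1$ passes through $0$ with constant framing. The curve $\kappa_{l,m}$ passes through the $m$-th roots of unity multiplied by $e^{il\varphi/m}$, with radial framing. It links $O_1$ positively, $l$ times. So $O_1\cup\kappa_{l,m}$ is the closure of $\beta_m^l$, and $O_2$ is its positively oriented axis. By \eqref{eq:axis}, the invariant of $L_{l,m}$ is $(HR_a(l,m))_{ij}$.

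The map $(z,w)\mapsto(w,z)$ lies in the connected group $\mathrm U(2)$, so it is isotopic to the identity of $\Sigma$. It exchanges the oriented framed curves $O_1$ and $O_2$, and it carries the oriented curve $\kappa_{l,m}$ to $\kappa_{m,l}$. It reverses the normal vector of the torus, which does not change the isotopy class of the framing. Thus $L_{l,m}$ is isotopic to $L_{m,l}$ with the colors $U_i$ and $U_j$ exchanged, and
$$
(HR_a(l,m))_{ij}=(HR_a(m,l))_{ji}.
$$
Since $H$ is symmetric, this is the assertion.
\end{proof}

\begin{example}
Suppose that the simple objects of $\A$ form an abelian group $\Pi$, written additively, and that all $d_i=1$. Then $H$ is a bicharacter and $E$ is the scalar $\w_a^mH_{aj}$. Hence
$$
R_a(l,m)_{kj}=\delta_{k,\,j+ma}\,\w_a^{lm}H_{aj}^l,\qquad (HR_a(l,m))_{ij}=\w_a^{lm}H_{ij}H_{ai}^mH_{aj}^l .
$$
The last expression is unchanged when $(i,m)$ and $(j,l)$ are exchanged, in agreement with Lemma \ref{l:swap}.
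\end{example}

\section{Conjugates of the fusion matrices}\label{s:conj}

In this section we show that the matrices $R_a(l,m)$ with $l,m$ coprime lie in the orbit of $D_a$ under conjugation by $\SL$, and we draw the arithmetic consequences. Conjugation by $\ol\rho_\A(\fg)$ is well defined on matrices, since scalars act trivially.

\begin{defn}
For coprime integers $l,m$, choose $\fg\in\SL$ with first column $(l,m)$ and set
$$
Q_a(l,m)=\ol\rho_\A(\fg)\,D_a\,\ol\rho_\A(\fg)\inv .
$$
\end{defn}

Two choices of $\fg$ differ on the right by a power of $\ft$, and $T$ commutes with $D_a$, so the choice is immaterial. By the definition and \eqref{eq:verlinde}, $Q_a(1,0)=D_a$, $Q_a(0,1)=N_a$, and
\begin{equation}\label{eq:equiv}
Q_a(\fg v)=\ol\rho_\A(\fg)\,Q_a(v)\,\ol\rho_\A(\fg)\inv
\end{equation}
for every $\fg\in\SL$ and every coprime pair $v$.

\begin{prop}\label{p:trace}
If $l,m$ are coprime and $m\ge1$, then $Q_a(l,m)=R_a(l,m)$.
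\end{prop}
\begin{proof}
By \eqref{eq:equiv} and Lemma \ref{l:twist}, both sides are conjugated by $T$ when $l$ is replaced by $l+m$. We may therefore assume $0\le l<m$, and we use induction on $m$. If $m=1$, then $l=0$ and both sides equal $N_a$. If $m>1$, then $0<l<m$. Applying Lemma \ref{l:swap}, Lemma \ref{l:twist}, and Lemma \ref{l:swap} again, we find
\begin{align*}
R_a(l,m)&=H\inv R_a(m,l)\tp H\\
&=H\inv T\inv R_a(m-l,l)\tp\,TH\\
&=(H\inv T\inv H)\,R_a(l,m-l)\,(H\inv T\inv H)\inv .
\end{align*}
The matrix $H\inv T\inv H=ST\inv S\inv$ represents $\ol\rho_\A(\fu)$, and $R_a(l,m-l)=Q_a(l,m-l)$ by induction. Since $\fu(l,m-l)=(l,m)$, the last line equals $Q_a(l,m)$ by \eqref{eq:equiv}.
\end{proof}

\begin{cor}\label{c:field}
The entries of $S$, and of every $Q_a(l,m)$, lie in $\BQ_N$.
\end{cor}
\begin{proof}
Since $\ol\rho_\A(\fu^N)=1$ and $\fu^N(1,0)=(1,N)$, we have $D_a=Q_a(1,N)=R_a(1,N)$. Thus $H_{aj}/d_j$ is the trace of $E$ on $\A(U_j,V^{\ot N}\ot U_j)$. On this space $E^N=\id$ by Lemma \ref{l:twist}, so $H_{aj}/d_j\in\BQ_N$. The case $j=0$ gives $d_a\in\BQ_N$ for all $a$. Hence $H$ and $S$ have entries in $\BQ_N$. So do $T$ and $D_a$, and $Q_a(l,m)$ is a conjugate of $D_a$ by a word in $S$ and $T$.
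\end{proof}

\begin{lem}\label{l:galois}
Let $l,m$ be coprime integers.
\begin{enumerate}
\item[(i)] If $m\neq0$, then $Q_a(l,m)=Q_a(l',m)$ for every $l'\equiv l\pmod N$ coprime to $m$.
\item[(ii)] If $l\neq0$, then $Q_a(l,m)=Q_a(l,m')$ for every $m'\equiv m\pmod N$ coprime to $l$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:equiv}, an equality $Q_a(v)=Q_a(v')$ is equivalent to $Q_a(\fg v)=Q_a(\fg v')$. Taking $\fg=\fs$ reduces (ii) to (i), and taking $\fg=\fs^2=-1$ reduces (i) to the case $m\ge1$.

Choose $x\in\BZ$ with $xl\equiv(l'-l)/N\pmod m$, and put $q=1+xN$. Then $ql\equiv l'\pmod{mN}$. The integer $q$ is coprime to $N$, and it is coprime to $m$ because $l'$ is. Let $\sigma$ be the automorphism of $\BQ_{mN}$ that raises each $mN$-th root of unity to the power $q$. It fixes $\BQ_N$, since $q\equiv1\pmod N$. As $E^{mN}=\id$, on each space $\A(U_k,V^{\ot m}\ot U_j)$ we have
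$$
\sigma(\Tr E^l)=\Tr E^{ql}=\Tr E^{l'}.
$$
By Proposition \ref{p:trace}, this says that $\sigma(Q_a(l,m))=Q_a(l',m)$. By Corollary \ref{c:field}, the left side is $Q_a(l,m)$.
\end{proof}

\section{The congruence subgroup theorems}\label{s:cong}

We now prove the two parts of the theorem of Ng and Schauenburg. The projective statement comes first, and the statement for centers is deduced from it.

\begin{thm}\label{t:proj}
For every modular category $\A$ over $\k$, the kernel of $\ol\rho_\A$ is a congruence subgroup of level $N=\FSexp(\A)$.
\end{thm}
\begin{proof}
If $N=1$, then $\ol\rho_\A$ is trivial on the generators $\ft$ and $\fu$, and there is nothing to prove. Assume $N>1$, and let $\fg\in\Gamma(N)$ have first column $(l,m)$. Then $l\equiv1$ and $m\equiv0\pmod N$. In particular, $l$ is non-zero and coprime to $N$. Parts (ii), (i) and (ii) of Lemma \ref{l:galois}, in this order, give
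$$
Q_a(l,m)=Q_a(l,N)=Q_a(1,N)=Q_a(1,0)=D_a .
$$
So a matrix $G$ representing $\ol\rho_\A(\fg)$ commutes with every $D_a$. The same argument applied to $\fs\inv\fg\fs\in\Gamma(N)$ shows that $G$ commutes with every $SD_aS\inv=N_a$.

Since $H$ is invertible, the $D_a$ span the space of diagonal matrices, and therefore $G$ is diagonal. Since $(N_a)_{a0}=1$, the equation $GN_a=N_aG$ gives $G_{aa}=G_{00}$. Hence $G$ is a scalar, and $\Gamma(N)\subseteq\ker\ol\rho_\A$.

Conversely, if $\Gamma(n)\subseteq\ker\ol\rho_\A$, then $T^n$ is a scalar. This scalar is $\w_0^n=1$, so $N$ divides $n$.
\end{proof}

To determine the scalars in the case of a center, it suffices to exhibit one non-zero invariant vector.

\begin{lem}\label{l:vector}
Let $\CC$ be a spherical fusion category over $\k$ and $\A=Z(\CC)$. The vector $b$ with entries $b_i=\dim\CC(FU_i,I)$ is fixed by $\rho_{Z(\CC)}$.
\end{lem}
\begin{proof}
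Note that $b_0=1$ and $Cb=b$. We show that $T$ fixes both $b$ and $sb$. This suffices, because $\ft$ and $\fs\inv\ft\fs$ generate $\SL$.

Let $U=U_i$, and let $f\colon FU\to I$ be a non-zero morphism of $\CC$. The braiding $c_{U,U}$ is the half-braiding of $U$ evaluated at $FU$, so its naturality in $\CC$ gives $(f\ot\id_U)\circ c_{U,U}=\id_U\ot f$. The twist $\theta_U$ is the right partial trace of $c_{U,U}$, formed with the duality morphisms $\db\colon I\to U\ot U^\vee$ and $\ol\ev\colon U\ot U^\vee\to I$. Hence
$$
f\circ\theta_U=\ol\ev\circ(\id_U\ot f\ot\id_{U^\vee})\circ(\id_U\ot\db)=f .
$$
Thus $\w_i=1$ whenever $b_i\neq0$, which means $Tb=b$.

By Corollary \ref{c:field}, the numbers occurring in the rest of the proof lie in $\BQ_N$, which we embed in $\BC$. Each $d_a$ is real, because by \eqref{eq:verlinde} the number $2d_a=d_a+d_{\ol a}$ is an eigenvalue of the symmetric integer matrix $N_a+N_{\ol a}$. Next, the matrix $M=\sum_ab_aN_a$ has entries
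$$
M_{kj}=\sum_ab_a\dim\A(U_k\ot U_j^\vee,U_a)=\dim\CC(F(U_k\ot U_j^\vee),I)=\dim\CC(FU_k,FU_j).
$$
It is therefore the Gram matrix of the multiplicity vectors of the objects $FU_j$, and so it is positive semidefinite. By \eqref{eq:verlinde}, its eigenvalues are $\lambda_j=(Hb)_j/d_j=(Sb)_j/d_j$. It follows that
$$
\mu_j:=s_{0j}\,(sb)_j=\frac{d_j^2\lambda_j}{\sum_kd_k^2}\ \ge\ 0 .
$$
The relations \eqref{eq:rel} give $s^2=C$ and $sTs=T\inv sT\inv$. Using $Tb=b$ and \eqref{eq:dimK}, we obtain
$$
\sum_j\mu_j=(s^2b)_0=1,\qquad \sum_j\mu_j\w_j=(sTsb)_0=(T\inv sT\inv b)_0=(sb)_0=1 .
$$
A convex combination of roots of unity equals $1$ only if every root with positive weight equals $1$. Since $s_{0j}\ne0$, we conclude that $\w_j=1$ whenever $(sb)_j\neq0$. Thus $Tsb=sb$.
\end{proof}

\begin{thm}\label{t:center}
For every spherical fusion category $\CC$ over $\k$, the kernel of $\rho_{Z(\CC)}$ is a congruence subgroup of level $N=\FSexp(\CC)$.
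\end{thm}
\begin{proof}
By Theorem \ref{t:proj}, each element of $\Gamma(N)$ acts by a scalar. By Lemma \ref{l:vector}, it fixes a non-zero vector, so it acts as the identity. If $\Gamma(n)$ acts trivially, then $T^n=1$ and $N$ divides $n$.
\end{proof}

\section{Liftings and Eholzer's conjecture}\label{s:finite}

For completeness, we recover the consequences for linear liftings obtained in \cite[Theorem 7.1]{NS10}, which include the rationality property conjectured in \cite{Eh}. The deduction is essentially the one given there.

\begin{cor}
Let $\rho\colon\SL\to\operatorname{GL}(\Pi,\k)$ be a representation lifting $\ol\rho_\A$. Then $\rho$ has finite image. If $n=\ord\rho(\ft)$, then $N\mid n\mid 12N$, and every $\rho(\fg)$ has entries in $\BQ_n$.
\end{cor}
\begin{proof}
The abelianization of $\SL$ has order $12$, so $(\det\rho)^{12}=1$. By Theorem \ref{t:proj}, $\Gamma(N)$ therefore acts by scalars of order dividing $12|\Pi|$, and the image of $\rho$ is finite.

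Write $\rho(\ft)=xT$ and $\rho(\fs)=yS$. From $\w_0=1$ we get $x^n=1$, hence $T^n=1$ and $N\mid n$. By \eqref{eq:rel}, the relations $(\fs\ft)^3=\fs^2$ and $\fs^4=1$ give
$$
x^3yp^+=1,\qquad y^4(\dim\A)^2=1 .
$$
By Corollary \ref{c:field}, $p^+$, $\dim\A$ and the entries of $S$ lie in $\BQ_N$. The first equation then shows that $y\in\BQ_n$, so $\rho$ is defined over $\BQ_n$. The two equations together give $x^{12}=\alpha^2$, where $\alpha=\dim\A/(p^+)^2$. Thus $\alpha$ is a root of unity in $\BQ_N$, so $x^{12N}=\alpha^{2N}=1$ and $n\mid12N$.
\end{proof}

\begin{remark}
The kernel of every such lifting is in fact a congruence subgroup of level $n$ \cite[Theorem II(i)]{DLN}. That later result is derived from Theorem \ref{t:proj} and the Schur multiplier of $\operatorname{SL}_2(\BZ/N\BZ)$. It is neither used nor reproved here.
\end{remark}

\end{document}
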